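# A power saving in the Freiman–Pigarev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freiman and Pigarev proved in 1973 that each of $|A+A|$ and $|A-A|$ is at most the $4/3$ power of the other. We prove that $4/3$ can be replaced by $4/3-c$, in both directions and in every abelian group, where $c>0$ is an absolute constant. We also obtain power savings in Ruzsa's inequality $|A-B|\le|A+B|^{3/2}$ and in the Gyarmati–Hennecart–Ruzsa bound, and we show that the constants $2$ and $3$ in the entropic sum–difference inequalities are not optimal. These results follow from one entropy theorem. Separately, we answer a question of Cutler, Pebody and Sarkar by constructing sets with $|A+A|=K|A|$ and $|A+2\cdot A|>K^{2.29}|A|$.

## 1. Introduction

Sets are finite nonempty subsets of an abelian group. Random variables take finitely many values.

### 1.1 Sums and differences of sets

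Ruzsa's triangle inequality and the Plünnecke–Ruzsa inequality (see [TV]) give
$$|A|\,|A-A|\le|A+A|^2,\qquad |A|\,|A+A|\le|A-A|^2. \tag{1.1}$$
Together with $|A\pm A|\le|A|^2$, these imply the inequalities of Freiman and Pigarev [FP]:
$$|A-A|\le|A+A|^{4/3},\qquad |A+A|\le|A-A|^{4/3}. \tag{1.2}$$

The bounds (1.1) say that each of $|A+A|/|A|$ and $|A-A|/|A|$ is at most the square of the other. That exponent $2$ is optimal. Lattice simplices show this in one direction [HRY], and Lin and Li [LL] recently proved it in the other.

Whether $4/3$ is optimal has remained open; see [K] for a recent discussion of these exponents. Hennecart, Robert and Yudin [HRY] showed that the first exponent in (1.2) cannot be less than $\log_2(1+\sqrt2)=1.2715\ldots$.

Cutler, Pebody and Sarkar [CPS] study the closure $F_{1,-1}$ of the set of points $(\log_{|A|}|A+A|,\ \log_{|A|}|A-A|)$. They prove that $(1.7354,2)\in F_{1,-1}$. The known outer bound is the quadrilateral given by (1.1). Its corners $(3/2,2)$ and $(2,3/2)$ correspond to equality in (1.2).

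For two sets, Ruzsa proved $|A-B|\le|A+B|^{3/2}$ (see [GHR]). Gyarmati, Hennecart and Ruzsa [GHR] showed that $|A+B|\le K|A|$ implies $|A-B|\ll_K|A+B|^{4/3}$. Lower bounds for the optimal exponent $\theta$ in this last statement have received much recent attention (see, for example, [GGTW]).

To my knowledge, none of these four upper exponents has been lowered. We lower all of them.

**Theorem 1.** There is an absolute constant $c>0$ such that, for all sets $A,B$:

1. $|A-A|\le|A+A|^{4/3-c}$ and $|A+A|\le|A-A|^{4/3-c}$.
2. $|A-B|\le|A+B|^{3/2-c}$.
3. $|A-B|\le\max(|A+B|,|B+B+B|)^{4/3-c}$. In particular, if $|A+B|\le K|A|$ then $|A-B|\le K^3|A+B|^{4/3-c}$, so $\theta<4/3$.

Thus neither $(3/2,2)$ nor $(2,3/2)$ lies in $F_{1,-1}$. A set of size $n$ with $n^{2-o(1)}$ differences has at least $n^{3/2+c-o(1)}$ sums, and the same holds with sums and differences interchanged.

### 1.2 Entropy

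The entropic Ruzsa distance is $d(X,Y)=H(X'-Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent and have the laws of $X,Y$. The standard doubling–difference and sum–difference inequalities are
$$\tfrac12d(X,X)\le d(X,-X)\le2d(X,X),\qquad d(X,-Y)\le3d(X,Y).$$
See [R, T], or [LGK] for a recent account. The first pair is the entropy analogue of (1.1). Although the constant $2$ is optimal for sets, it is not optimal for entropy.

**Theorem 2.** There is an absolute constant $c>0$ such that, for all random variables $X,Y$ in an abelian group,
$$\frac{d(X,X)}{2-c}\le d(X,-X)\le(2-c)\,d(X,X),\qquad d(X,-Y)\le(3-c)\,d(X,Y).$$

### 1.3 The main theorem

Let $(X,Y)$ be a pair of group-valued random variables, not necessarily independent. Let $X_1,X_2$ be conditionally independent copies of $X$ given $Y$. Define
$$f=H(X-Y)-H(X+Y),\qquad D_\pm=H(X_1\pm X_2\mid Y)-H(X\mid Y).$$
For independent $X$ and $Y$, the classical inequalities give $f\le D_+$ and $f\le D_-$. We show that near-equality in either bound forces $f$ to be small.

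**Theorem 3.** For each integer $k\ge1$ there is a constant $C_k$ with the following property. Let $M>0$ and $0<\delta\le1$. Suppose that
$$I(X;X-Y)\le M,\qquad I(Y;X-Y)\le M,\qquad I(X;Y)\le\delta M,$$
and that $\min(D_+,D_-)\le f+\delta M$. Then
$$f\le\Big(\frac2k+C_k\,\delta^{2^{-k}}\Big)M.$$

All constants are effective. The resulting $c$ is extremely small, and I have not computed it. The optimal exponents remain unknown.

Here is an outline of the proof. Put $R=I(Y;X-Y)$. From near-equality we construct $V$ and $W$ such that $V$ and $V+W$ both have the law of $X$. After a suitable conditioning, $V,W,Y$ are almost independent, and there is a number $s$, at least about $f/2$, with two properties. Adding $W$ to $V$ raises its entropy by about $s$, and $Y+W$ reveals only about $R-s$ about $Y$. We then show by induction that $Y+W_1+\dots+W_k$ reveals at most about $R-ks$ about $Y$, where the $W_i$ are copies of $W$. Mutual information is nonnegative, so $s$ is small.

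The use of conditional copies comes from Zhang and Yeung's work on non-Shannon inequalities [ZY] and from the entropic Balog–Szemerédi–Gowers theorem [T]. Lemmas 6 and 7 are approximate forms of the classical double Markov property, closely related to inequalities of Matúš [M] (see also [KR]). We prove them in full.

### 1.4 Dilates

Write $A+2\cdot A=\{a+2b:a,b\in A\}$ and $K=|A+A|/|A|$. Hanson and Petridis [HP] proved $|A+2\cdot A|\le K^{2.95}|A|$. Cutler, Pebody and Sarkar [CPS] showed that the exponent cannot be less than $2$, and asked whether $|A+2\cdot A|\le K^2|A|$ always holds. It does not.

**Theorem 4.** For every $t<\log_424=2.2924\ldots$ there are sets $A\subset\mathbb Z$, with $K$ arbitrarily large, such that $|A+2\cdot A|>K^t|A|$.

The proof, in Section 5, is independent of the rest of the paper.

## 2. Three entropy lemmas

We use the chain rule and data processing freely, often in the form
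$$I(\alpha;\beta\mid\zeta)\le I(\alpha;\gamma\mid\zeta)+I(\alpha;\beta\mid\gamma,\zeta). \tag{2.1}$$

We call $\alpha_1,\dots,\alpha_m$ *copies of $\alpha$ over $\beta$* if each $(\alpha_i,\beta)$ has the law of $(\alpha,\beta)$ and, given $\beta$, the $\alpha_i$ are sampled independently of each other and of all previously introduced variables. Copies over $(\beta,\gamma)$ satisfy
$$I(\alpha_1,\dots,\alpha_m;\beta\mid\gamma)\le m\,I(\alpha;\beta\mid\gamma). \tag{2.2}$$
Indeed, their joint entropy given $\gamma$ is at most $mH(\alpha\mid\gamma)$, and given $(\beta,\gamma)$ it equals $mH(\alpha\mid\beta,\gamma)$. The original $\alpha$ may count as one of the copies in (2.2).

The first lemma is a form of Ruzsa's triangle inequality that keeps one of its error terms.

**Lemma 5.** For any group-valued $U,Y,Z$,
$$\begin{aligned}
I(Y;U-Y)&\le I(Y;\,Z+Y,\,Z+U)\\
&=I(Y;Z+Y)+I(Z+U;\,Z,Y)-I(Z+U;\,Z+Y).
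\end{aligned}$$

*Proof.* The inequality holds because $U-Y=(Z+U)-(Z+Y)$. The identity follows from two applications of the chain rule, since $(Y,Z+Y)$ and $(Z,Y)$ determine each other. ∎

**Lemma 6.** Let $L>0$ and $0<\eta\le1$. Suppose that
$$I(\alpha;\beta\mid\gamma)\le L\eta,\qquad I(\alpha;\gamma\mid\beta)\le L\eta,\qquad I(\beta;\gamma)\le L.$$
Then some (possibly empty) tuple $F$ of copies of $\alpha$ over $(\beta,\gamma)$ satisfies
$$I(F;\beta\mid\gamma)\le L\sqrt\eta,\qquad I(F;\gamma\mid\beta)\le L\sqrt\eta,\qquad I(\alpha;\beta,\gamma\mid F)\le3L\sqrt\eta.$$

*Proof.* Take $n=\lfloor\eta^{-1/2}\rfloor+1$ copies, and let $F_m$ consist of the first $m$. By (2.2), both $I(F_m;\beta\mid\gamma)$ and $I(F_m;\gamma\mid\beta)$ are at most $mL\eta$. This gives the first two conclusions for every $m<n$.

The tuples $(\alpha,\beta,\gamma,F_m)$ and $(\alpha_{m+1},\beta,\gamma,F_m)$ have the same law. Hence
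$$\begin{aligned}
\sum_{m=0}^{n-1}I(\alpha;\beta,\gamma\mid F_m)&=I(F_n;\beta,\gamma)\\
&\le I(\beta;\gamma)+I(F_n;\beta\mid\gamma)+I(F_n;\gamma\mid\beta)\le L+2nL\eta.
\end{aligned}$$
Some term of the sum is at most $L/n+2L\eta\le3L\sqrt\eta$. ∎

**Lemma 7.** Under the hypotheses of Lemma 6, suppose that $\zeta$ satisfies $I(\alpha;\gamma\mid\zeta)\le L\eta$ and $I(\beta;\zeta\mid\alpha)\le L\eta$. Then
$$I(\beta;\zeta)\ge I(\alpha;\beta)-7L\sqrt\eta.$$

*Proof.* Take $F$ from Lemma 6. It is independent of $(\alpha,\zeta)$ given $(\beta,\gamma)$. By (2.1), both $I(F;\alpha,\zeta\mid\gamma)$ and $I(F;\alpha,\zeta\mid\beta)$ are therefore at most $L\sqrt\eta$. It follows that
$$I(\alpha;F\mid\zeta)\le I(\alpha;\gamma\mid\zeta)+I(\alpha;F\mid\gamma,\zeta)\le2L\sqrt\eta$$
and
$$\begin{aligned}
I(\alpha;\beta\mid F,\zeta)&\le I(\alpha;\beta\mid F)+I(\zeta;\beta\mid\alpha,F)\\
&\le I(\alpha;\beta\mid F)+I(\zeta;\beta\mid\alpha)+I(\zeta;F\mid\alpha,\beta)\le5L\sqrt\eta.
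\end{aligned}$$
By (2.1), $I(\alpha;\beta\mid\zeta)\le7L\sqrt\eta$. Finally, $I(\alpha;\beta)\le I(\beta;\zeta)+I(\alpha;\beta\mid\zeta)$. ∎

All three lemmas remain true when every information quantity is conditioned on a further variable $E$. The proofs are the same, with copies taken over $(\beta,\gamma,E)$.

## 3. Proof of Theorem 3

Change the base of logarithms so that $M=1$. We may assume $f>0$. Put
$$h=H(X\mid Y),\qquad R=I(Y;X-Y),\qquad D=\min(D_+,D_-).$$
Then $H(X-Y)=h+R$ and $H(X+Y)=h+R-f$. Since $H(X+Y)\ge h$, we have $f\le R\le1$. Also $0\le D\le f+\delta$. The hypotheses $I(X;Y)\le\delta$ and $I(X;X-Y)\le1$ give
$$H(X)\le h+\delta,\qquad h+R\le H(Y)+1. \tag{3.1}$$

### Step 1. Constructing $V$ and $W$

We construct $V,W$ such that $(V,Y)$ and $(V+W,Y)$ both have the law of $(X,Y)$ and, with $\iota=I(V;V+W\mid Y)$,
$$I(Y;V,W)\le4\delta,\qquad \iota\le D/2,\qquad I(V;W\mid Y)\le D-\iota. \tag{3.2}$$
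By (2.2), $I(Y;X_1,X_2)\le2\delta$.

*Case $D=D_-$.* Take $V=X_1$ and $W=X_2-X_1$. Then $\iota=0$ and $I(V;W\mid Y)=D$, so (3.2) holds.

*Case $D=D_+$.* Put $S=X_1+X_2$, and let $(X_3,X_4)$ be a copy of $(X_1,X_2)$ over $(S,Y)$. Then $X_3+X_4=S$. Take
$$V=X_1,\qquad W=X_3-X_1=X_2-X_4.$$
By (2.2),
$$I(Y;X_1,X_2,X_3,X_4)\le I(Y;S)+2I(Y;X_1,X_2\mid S)\le2I(Y;X_1,X_2)\le4\delta.$$

The joint law is invariant under swapping $X_1$ with $X_2$, and under swapping $X_3$ with $X_4$. So $I(X_i;X_j\mid Y)=\iota$ for all $i\in\{1,2\}$ and $j\in\{3,4\}$. Since $X_3,X_4$ are independent given $Y$,
$$2\iota\le I(X_1;X_3,X_4\mid Y)=I(X_1;S\mid Y)=D.$$

Finally, $H(X_1,X_2,X_3,X_4\mid Y)=4h-H(S\mid Y)=3h-D$. Any three of the $X_i$ determine the fourth, so
$$H(V\mid W,Y)\ge H(X_1\mid X_2,X_4,Y)=(3h-D)-(2h-\iota)=h-D+\iota.$$
This proves (3.2).

In both cases, define $s=f-\iota$. Then
$$|s|\le1,\qquad f\le2s+\delta,\qquad I(V;W\mid Y)\le s+\delta. \tag{3.3}$$
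By (3.1) and (3.3),
$$I(V+W;\,W,Y)=H(X)-H(V\mid W,Y)\le s+2\delta. \tag{3.4}$$
We also have
$$\begin{aligned}
I(Y;W+Y\mid V)&=H(V+W+Y\mid V)-H(V+W\mid V,Y)\\
&\le H(X+Y)-(h-\iota)=R-s.
\end{aligned}$$
Since $I(Y;V)\le\delta$, this gives
$$I(Y;W+Y)\le I(Y;\,V,W+Y)\le R-s+\delta. \tag{3.5}$$

On the other hand, Lemma 5 with $U=V$ and $Z=W$, together with (3.4), gives $I(Y;W+Y)\ge R-s-2\delta$. Comparing with (3.5),
$$I(V;Y\mid W+Y)\le3\delta. \tag{3.6}$$

### Step 2. Making $V,W,Y$ almost independent

We apply Lemma 6 with $(\alpha,\beta,\gamma)=(V,W,W+Y)$, $L=7$ and $\eta=\delta$. Its first hypothesis is (3.6). Its second follows from $I(V;Y\mid W)\le4\delta$.

For the third, (3.3) gives
$$H(W\mid Y)=H(V+W\mid V,Y)+I(V;W\mid Y)\le h+s+\delta.$$
By (3.5) and (3.1), $H(W+Y)\le h+R+2\delta\le H(Y)+1+2\delta$. Since $H(Y\mid W)\ge H(Y)-4\delta$,
$$I(W;W+Y)=H(W+Y)-H(Y\mid W)\le7.$$

We obtain a tuple $E$ of copies of $V$ over $(W,Y)$ such that
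$$I(E;Y\mid W+Y),\qquad I(E;Y\mid W),\qquad I(V;W,Y\mid E)$$
are all $O(\sqrt\delta)$. In particular,
$$I(Y;W,E)=I(Y;W)+I(Y;E\mid W)=O(\sqrt\delta). \tag{3.7}$$

We record five properties.

**(a)** $I(W;Y\mid E)+I(V;W,Y\mid E)=O(\sqrt\delta)$.

This follows from (3.7) and the choice of $E$. The left side equals $H(V\mid E)+H(W\mid E)+H(Y\mid E)-H(V,W,Y\mid E)$.

**(b)** $I(Y;U-Y\mid E)\ge R-O(\sqrt\delta)$ for both $U=V$ and $U=V+W$.

Indeed, the left side is at least $I(Y;U-Y)-I(Y;E)$, and $(U,Y)$ has the law of $(X,Y)$.

**(c)** $H(V+W\mid E)-H(V\mid E)\le s+2\delta$.

This follows from (3.4), since $H(V\mid E)\ge H(V\mid W,Y,E)=H(V\mid W,Y)$.

**(d)** $I(Y;W+Y\mid E)\le R-s+O(\sqrt\delta)$.

The left side is at most $I(Y;W+Y)+I(Y;E\mid W+Y)$, and (3.5) applies.

**(e)** $H(V+W\mid E)-H(W\mid E)\le O(1)$.

By (3.1), $H(V+W\mid E)\le H(Y)+2$. By (d) and (3.7),
$$\begin{aligned}
H(W\mid E)\ge H(W\mid Y,E)&=H(W+Y\mid E)-I(Y;W+Y\mid E)\\
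&\ge H(Y\mid W,E)-O(1)\ge H(Y)-O(1).
\end{aligned}$$

### Step 3. Adding copies of $W$

**From now on, every entropy and mutual information is conditioned on $E$, which we omit from the notation.** Implied constants may depend on $k$. We write $\approx$, $\lesssim$ and $\gtrsim$ for relations that hold up to an additive error $O(\sqrt\delta)$.

Let $W_1,\dots,W_k$ be copies of $W$ over $(V,Y,E)$. Then let $V_1,\dots,V_k$ be copies of $V$ over $(W_1,\dots,W_k,Y,E)$. Each tuple $(V_i,W_1,\dots,W_k,Y,E)$ has the law of $(V,W_1,\dots,W_k,Y,E)$, and this law is symmetric in the $W_j$. In particular, each $(V_i,W_j,Y,E)$ has the law of $(V,W,Y,E)$.

The *total correlation* of a family of variables is the sum of their entropies minus their joint entropy. By (a), the total correlation of $Y,V,W_1,\dots,W_k$ is
$$I(V;Y)+k\,I(W;V,Y)\approx0.$$
Adjoining each $V_i$ increases it by $I(V;W_1,\dots,W_k,Y)\approx0$. Consequently,
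$$I(\mathcal P;\mathcal Q)\approx0\quad\text{for disjoint subfamilies }\mathcal P,\mathcal Q\text{ of }(Y,V,V_1,\dots,V_k,W_1,\dots,W_k). \tag{3.8}$$
We will use this together with the bound $I(\phi(\mathcal P);\psi(\mathcal Q)\mid\chi(\mathcal P))\le I(\mathcal P;\mathcal Q)$, valid for all functions $\phi,\psi,\chi$.

Set $Z_0=0$, and define
$$Z_j=W_1+\dots+W_j,\qquad T_i=V_i+W_i,$$
$$e_j=H(V+Z_j),\qquad g_j=e_j-e_{j-1},\qquad J_j=I(Y;Z_j+Y).$$
Our goal is to prove
$$J_j\le R-js+O(\delta^{2^{-j}})\qquad(1\le j\le k). \tag{3.9}$$
We first establish three preliminary facts.

**The increments $g_j$ are at most about $s$.** Let $1\le i\le j\le k$. By (3.8) and symmetry,
$$I(W_i;V_i+Z_j)\approx g_j,\qquad I(W_i;T_i)\approx g_1, \tag{3.10}$$
and
$$I(W_i;V_i+Z_j\mid T_i)=I(W_i;Z_j-W_i\mid T_i)\approx0. \tag{3.11}$$
By (2.1) and (c), it follows that
$$g_j\lesssim g_1\lesssim s. \tag{3.12}$$

**Lemma 5 is nearly tight for $U=V_i$ and $Z=W_i$.** By that lemma and (b),
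$$R\lesssim I(Y;\,W_i+Y,\,T_i)=J_1+I(T_i;W_i,Y)-I(T_i;W_i+Y).$$
Here $J_1\lesssim R-s$ by (d), and $I(T_i;W_i,Y)\approx g_1\lesssim s$. Therefore
$$g_1\approx s,\qquad I(T_i;W_i+Y)\approx0,\qquad I(Y;\,W_i+Y,\,T_i)\approx R. \tag{3.13}$$

**A bound for $J_j$.** We claim that
$$J_j\lesssim R-\sum_{i=1}^jI(T_i;Z_j). \tag{3.14}$$
Write $T=(T_1,\dots,T_j)$ and $T_{<i}=(T_1,\dots,T_{i-1})$. Let $\mathcal O_i$ consist of all $V_l,W_l$ with $l\le j$ and $l\ne i$.

The pair $(Z_j+Y,T_{<i})$ is a function of $(W_i+Y,\mathcal O_i)$. So (3.8) and (3.13) give
$$I(T;Z_j+Y)=\sum_{i=1}^jI(T_i;Z_j+Y\mid T_{<i})\le\sum_{i=1}^jI(T_i;\,W_i+Y,\,\mathcal O_i)\approx0.$$
Since $I(T_i;T_{<i})\approx0$ for each $i$, it follows that
$$I(Y;T\mid Z_j+Y)=I(T;Y,Z_j)-I(T;Z_j+Y)\gtrsim I(T;Z_j)\gtrsim\sum_{i=1}^jI(T_i;Z_j).$$
On the other hand, $(Z_j+Y,T)$ is a function of $(W_1+Y,T_1,\mathcal O_1)$. By (3.8) and (3.13) again,
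$$J_j+I(Y;T\mid Z_j+Y)=I(Y;\,Z_j+Y,\,T)\le I(Y;\,W_1+Y,\,T_1,\,\mathcal O_1)\approx R.$$
The last two displays prove (3.14).

**Proof of (3.9).** We use induction on $j$. The case $j=1$ is (d). Let $2\le j\le k$, assume (3.9) for $j-1$, and put $\eta=\delta^{2^{-(j-1)}}$. Note that $\sqrt\delta\le\eta\le1$.

Apply Lemma 5 with $U=V+W_j$ and $Z=Z_{j-1}$. By (b) and (3.8),
$$R\lesssim J_{j-1}+I(V+Z_j;\,Z_{j-1},Y)\approx J_{j-1}+e_j-e_1.$$
The induction hypothesis now gives
$$g_2+\dots+g_j\ge(j-1)s-O(\eta).$$
By (3.12), each of these $j-1$ terms is at most $s+O(\eta)$. Hence
$$g_j=s+O(\eta). \tag{3.15}$$

Fix $i\le j$. We apply Lemma 7, conditioned on $E$, with
$$\alpha=W_i,\qquad\beta=T_i,\qquad\gamma=V_i+Z_j,\qquad\zeta=Z_j.$$
Its five hypotheses hold with $L=O(1)$:

- $I(\alpha;\gamma\mid\beta)\approx0$, by (3.11).
- $I(\alpha;\beta\mid\gamma)=I(\alpha;\beta)+I(\alpha;\gamma\mid\beta)-I(\alpha;\gamma)\approx g_1-g_j=O(\eta)$, by (3.10), (3.13) and (3.15).
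- $I(\alpha;\gamma\mid\zeta)=I(W_i;V_i\mid Z_j)\approx0$, by (3.8).
- $I(\beta;\zeta\mid\alpha)=I(V_i;Z_j\mid W_i)\approx0$, by (3.8).
- $I(\beta;\gamma)=O(1)$. To see this, choose $l\le j$ with $l\ne i$. Conditioning on $V_i$ and on all $W_m$ with $m\ne l$ shows that $H(\gamma\mid\beta)\gtrsim H(W)$. Thus $I(\beta;\gamma)\lesssim e_j-H(W)$, which is bounded above by (e) and (3.12).

Since $I(\alpha;\beta)\approx g_1\approx s$, the lemma gives
$$I(T_i;Z_j)\ge s-O(\sqrt\eta).$$
Substituting this into (3.14) proves (3.9) for $j$.

Finally, $J_k\ge0$ and $R\le1$. So (3.9) gives $s\le1/k+O(\delta^{2^{-k}})$. By (3.3), $f\le2s+\delta$, and Theorem 3 follows. ∎

## 4. Proofs of Theorems 1 and 2

Take $k=9$ in Theorem 3, and choose $\delta_0\in(0,1]$ with $2/9+C_9\delta_0^{1/512}<1/4$. This gives the following.

**Corollary 8.** Let $M>0$. Suppose that $I(X;X-Y)\le M$, $I(Y;X-Y)\le M$, $I(X;Y)\le\delta_0M$ and $f\ge M/4$. Then both $D_+$ and $D_-$ exceed $f+\delta_0M$.

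We prove both theorems with $c=\delta_0/12$.

### Proof of Theorem 2

Let $M$ and $m$ be the larger and the smaller of $d(X,X)$ and $d(X,-X)$. We may assume $M>0$. Let $X'$ be an independent copy of $X$, and choose $Y=\pm X'$ so that $H(X-Y)-H(X)=M$. Then
$$I(X;X-Y)=I(Y;X-Y)=M,\qquad f=M-m,\qquad\min(D_+,D_-)=m.$$
If $f<M/4$, then $M<4m/3$. Otherwise, Corollary 8 gives $m>M-m+\delta_0M$, so $M<2m/(1+\delta_0)$. In both cases $M\le(2-c)m$.

For the last inequality, take $X,Y$ independent and put $p=d(X,Y)$ and $q=d(X,-Y)$. Since $Y$ may be replaced by $-Y$, it suffices to prove $p\le(3-c)q$. We may assume $p>0$.

We have $I(X;X-Y)+I(Y;X-Y)=2p$, so we can take $M=2p$. Also $f=p-q$, and $D_-=d(X,X)\le2q$ by the entropic triangle inequality (a case of (4.1) below). If $f<M/4$, then $p<2q$. Otherwise, Corollary 8 gives $2q>p-q+2\delta_0p$, so $p<3q/(1+2\delta_0)$. In both cases $p\le(3-c)q$. ∎

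### Proof of Theorem 1

We use two standard inequalities. If $Z$ is independent of the pair $(U,U')$, then
$$H(U-U')\le H(U+Z)+H(U'+Z)-H(Z), \tag{4.1}$$
$$H(U+U'+Z)\le H(U+Z)+H(U'+Z)-H(Z)+I(U;U'). \tag{4.2}$$
For (4.1), the pair $(U+Z,U'+Z)$ determines $U-U'$, and its entropy given $U-U'$ is at least $H(Z)$. For (4.2),
$$\begin{aligned}
H(U+U'+Z)-H(U+Z)&\le I(U';U+U'+Z)\le I(U';\,U,\,U'+Z)\\
&\le I(U;U')+H(U'+Z)-H(Z).
\end{aligned}$$

**Common setup.** Let $N\ge|A+B|$ be an integer, specified in each part. The case $N=1$ is trivial, so assume $N\ge2$ and take logarithms to base $N$.

Choose one representation $a-b$ of each element of $A-B$, and let $(X,Y)$ be uniform on the chosen pairs $(a,b)$. Put
$$\Delta=\log|A-B|=H(X,Y)=H(X-Y),\qquad x=H(X),\qquad y=H(Y).$$
Then
$$\varepsilon:=I(X;Y)=x+y-\Delta,\qquad H(X\mid Y)=\Delta-y,\qquad f\ge\Delta-1.$$

Since $x,y\le1$, we can take $M=1$. If any assertion of the theorem fails, then $\Delta>4/3-c$, so $f\ge1/4$. By Corollary 8, it then suffices to show that $\varepsilon\le\delta_0$ and that $D_+-f$ or $D_--f$ is at most $\delta_0$.

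Below, $X'$ and $Y'$ have the laws of $X$ and $Y$, and are independent of each other and of all other variables.

**Part 1.** Take $B=A$ or $B=-A$, and $N=|A+B|$. Suppose $\Delta>4/3-c$. By (1.1), $x,y\le\log|A|\le2-\Delta$. Hence
$$\varepsilon\le4-3\Delta<3c.$$
For the appropriate sign, $X_1\pm X_2$ takes values in $A+B$. For that sign, $D_\pm\le1-(\Delta-y)\le3-2\Delta$. Therefore
$$D_\pm-f\le4-3\Delta<3c,$$
contradicting Corollary 8.

**Part 2.** Take $N=|A+B|$ and suppose $\Delta>3/2-c$. By (4.2) with $Z=Y'$,
$$H(X+X')\le H(X+X'+Y')\le2-y.$$
Now (4.1) with $(U,U',Z)=(X,Y,X')$ gives $\Delta\le3-x-y$. Hence
$$\varepsilon\le3-2\Delta<2c.$$
By (4.1) with $(U,U',Z)=(X_1,X_2,Y')$, we have $H(X_1-X_2)\le2-y$. Thus $D_-\le2-\Delta$, and
$$D_--f\le3-2\Delta<2c,$$
again a contradiction.

**Part 3.** Take $N=\max(|A+B|,|B+B+B|)$ and suppose $\Delta>4/3-c$. Let $(U,U')$ be any pair independent of $(X,Y)$ whose two marginals have the law of $Y$. Apply (4.1) to the pair $(X,Y)$ with $Z=U+U'$, and then (4.2) with $Z=X$:
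$$\begin{aligned}
\Delta+H(U+U')&\le H(X+U+U')+H(Y+U+U')\\
&\le\big(2-x+I(U;U')\big)+1.
\end{aligned}\tag{4.3}$$

Taking $U,U'$ independent gives $H(Y+Y')\le3-x-\Delta$. By (4.1) for $(X,Y)$ with $Z=Y'$,
$$\Delta\le1+H(Y+Y')-y\le4-x-y-\Delta.$$
Hence $\varepsilon\le4-3\Delta<3c$.

Now let $Y_1,Y_2$ be copies of $Y$ over $X$. By data processing, $I(Y_1;Y_2)\le\varepsilon$. Taking $(U,U')$ in (4.3) to have the law of $(Y_1,Y_2)$ gives
$$H(Y_1+Y_2\mid X)-H(Y\mid X)\le(3-x-\Delta+\varepsilon)-(\Delta-x)=3-2\Delta+\varepsilon<f+6c.$$
This contradicts Corollary 8 for the pair $(Y,X)$, which has the same values of $f$ and $\varepsilon$.

For the last assertion, put $K_0=|A+B|/|A|\le K$. The Plünnecke–Ruzsa inequality [TV] gives $|B+B+B|\le K_0^3|A|\le K^2|A+B|$. Hence
$$|A-B|\le(K^2|A+B|)^{4/3-c}\le K^3|A+B|^{4/3-c}.\qquad∎$$

## 5. Proof of Theorem 4

We extend the hypercube-and-interval construction of [CPS] to three pieces, and use the standard device of taking a union of Cartesian powers. Intervals below are intervals of integers.

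Let $n$ be large, and put $q=4^n$ and $N=q^2$. Let
$$Q=\Big\{\sum_{i=0}^{n-1}a_i4^i:\ a_i\in\{0,1\}\Big\}\subset[0,q).$$
Then $|Q|=2^n$, $|Q+Q|=3^n$ and $Q+2\cdot Q=[0,q)$. Define three subsets of $\mathbb Z^2$:
$$\begin{aligned}
P&=[0,N)\times\{0\},\\
B&=(Q+\{0,q\})\times\{0,1,2,3\},\\
C&=(Q+q\cdot[0,3q))\times\{0\}.
\end{aligned}$$

The first coordinates of $B$ lie in $[0,2q)$, and those of $C$ lie in $[0,3N)$. Hence
$$|P+P|\le2N,\qquad|P+C|\le4N,\qquad|P+B|\le4N+8q.$$
Each of $B+B$, $B+C$ and $C+C$ is a union of $O(q)$ translates of $Q+Q$, so has size $O(3^nq)=o(N)$. Thus, for large $n$, all six sumsets have size at most $4N+8q$, and $|B|,|C|\le N$.

On the other hand,
$$B+2\cdot C=\big([0,q)+\{0,q\}+2q\cdot[0,3q)\big)\times\{0,1,2,3\}=[0,6N)\times\{0,1,2,3\},$$
which has size $24N$.

Let $A=P^r\cup B^r\cup C^r\subset\mathbb Z^{2r}$. Then $N^r\le|A|\le3N^r$, and
$$K=\frac{|A+A|}{|A|}\le6\Big(4+\frac8q\Big)^r,\qquad\frac{|A+2\cdot A|}{|A|}\ge\frac{24^r}{3}.$$
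We may assume $t>0$. Choose $n$ so large that $(4+8/q)^t<24$. Then $|A+2\cdot A|>K^t|A|$ for all large $r$. Plünnecke's inequality gives $|A+2\cdot A|\le K^3|A|$, so $K\to\infty$ as $r\to\infty$.

Finally, a homomorphism $\mathbb Z^{2r}\to\mathbb Z$ that is injective on $A$, $A+A$ and $A+2\cdot A$ transfers the example to $\mathbb Z$. ∎
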